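\documentclass{article}
\usepackage{times,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathscr K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\Pc}{\mathcal P^{\rm c}}
\newcommand{\LL}{\mathsf L}
\newcommand{\X}{\mathsf X}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\tw}{\widetilde w}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
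\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Time delay on manifolds with asymptotically cylindrical ends:\\
the optimal decay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the decay needed for the existence of time delay on manifolds with
asymptotically cylindrical ends. Suppose that the potential and the deviation from the
product metric are bounded by $w_m$ on the $m$-th unit slice of the ends. If
$\sum_mw_m$ and $\sum_mm\,w_m^2$ are finite, then the symmetrized time delay defined by
sojourn times converges to the Eisenbud-Wigner time delay. No bound on derivatives is
needed, and embedded eigenvalues need not be avoided. If one of the two series
diverges, the conclusion fails for a smooth potential on a flat cylinder. For
perturbations of order $x^{-\mu}$, the condition $\mu>4$ of Richard and Tiedra de
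Aldecoa is thus replaced by the sharp condition $\mu>1$. We also obtain a rate of
convergence, and a mapping property of the scattering operator stronger than the one
conjectured by these authors.
\end{abstract}

\textbf{2020 Mathematics Subject Classification:} 58J50, 81U20, 47A40.

\smallskip

\textbf{Keywords:} Cylindrical ends, scattering theory, time delay, sojourn times.

\section{Introduction}

The delay produced by a scattering process can be measured in two ways. One can compare
the times that the perturbed and the free evolutions spend in a large region, or one
can differentiate the scattering matrix with respect to the energy. Proofs that the two
procedures agree usually require much more decay than the construction of the
scattering operator does. This paper identifies the decay that is really needed when
the configuration space has cylindrical ends.

The closest earlier result is due to Richard and Tiedra de Aldecoa. They prove the
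equality of the two time delays when the perturbation of the metric, the potential and
all their derivatives are $O(x^{-\mu})$ along the ends with $\mu>4$, for a dense set of
states with energies away from thresholds and eigenvalues \cite[Thm.~5.14]{RT}. We know
of no later improvement of that theorem. Its proof uses the abstract criterion of
\cite{RT11}, which requires both the incoming and the outgoing state to be square
integrable after multiplication by $x^2$. The exponent $4$ also appears for quantum
waveguides in \cite{Tie06}, where $\mu>2$ is suggested as attainable by analogy with
the Euclidean result \cite{ACS87}. Exactly cylindrical ends are treated at low energy
in \cite{MS10}, and steplike potentials on the line in \cite{AJ07}. In Euclidean
potential scattering, exponents $\mu>1$ are reached in \cite{MSA92}, but with the
characteristic function of the ball replaced by a smooth localisation function with a
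growing tail. Here the sharp cutoff is kept.

Our model is the operator $H=\triangle_M+V$ on a Riemannian manifold $(M,g)$ whose ends
are identified with $(0,\infty)\times\Sigma$, with $\Sigma$ compact. Let $g_0$ be the
product metric, and suppose that $|g-g_0|+|V|\le w_m$ on $(m,m+1)\times\Sigma$. The
only decay hypothesis is
\begin{equation}\label{W}
\sum_{m\ge1}w_m<\infty\qquad\hbox{and}\qquad\sum_{m\ge1}m\,w_m^2<\infty.
\end{equation}
If $w$ is non-increasing, then $mw_m\le\sum_nw_n$, and the second condition follows
from the first. So \eqref{W} covers $w_m=m^{-\mu}$, and also
$w_m=m^{-1}\log^{-\mu}(m+1)$, for every $\mu>1$.

Sections \ref{SecRef} and \ref{SecMan} fix the setting, with the same reference system
as in \cite{RT}, and Section \ref{SecEig} constructs generalized eigenfunctions.
Section \ref{SecScat} contains the results. Proposition \ref{PropMap} shows that the
scattering matrix is locally of Sobolev class $\HH^s$ if $\sum_mm^{2s}w_m^2<\infty$.
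For $w_m=O(m^{-\mu})$ this allows any $s<\mu-1/2$, which settles the conjecture of
\cite[Rem.~5.13]{RT}. The main result, Theorem \ref{ThmMain}, states that under
\eqref{W} the symmetrized time delay satisfies
$$
\lim_{r\to\infty}\tau_r(\varphi)=\mathfrak t(\varphi)-\mathfrak t(S\varphi),
$$
where $S$ is the scattering operator and $\mathfrak t$ is the quadratic form of the
time operator $i\frac\dd{\dd\lambda}$. The right-hand side is the Eisenbud-Wigner time
delay, written so that half a derivative of the scattering matrix suffices. The formula
holds for every incoming state whose spectral amplitude is bounded, of class
$\HH^{1/2}$, and compactly supported away from the thresholds. Theorem \ref{ThmSharp}
is the converse: for each sequence $w$ violating \eqref{W}, there is a smooth potential
bounded by $w$ for which either a wave operator does not exist or the time delay is
infinite. Thus \eqref{W} describes exactly the bounds which guarantee the existence of
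time delay.

The proof is stationary. The sojourn time in $\{x\le r\}$ is expressed through the
amplitudes of the open channels at $x=r$. The channels have different velocities, so an
error in their populations gets multiplied by $r$, and one must show that the
populations converge at the rate $o(1/r)$. At fixed energy, the available bound is only
$\sum_{m\ge r}w_m$. The missing factor is gained in Lemma \ref{LemPop} by averaging in
energy and using the conservation of flux.

Several ingredients come from elsewhere. The boundary formula for the sojourn time goes
back to Smith \cite{Smi60}. The elimination of the closed channels is a linear version
of the centre manifold reduction of Kirchg\"assner and Mielke \cite{Kir82,Mie88}.
Estimating products of oscillating matrices in the mean over the energy is in the
spirit of Christ and Kiselev \cite{CK02}. The two series in \eqref{W} are those of
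Baxter's theorem and of the strong Szeg\H{o} theorem \cite[Ch.~5--6]{Sim05}, where the
link between the second series and $\HH^{1/2}$ is classical (see \cite{Ryc} for Jacobi
matrices). Scattering matrices for waveguides with slowly stabilizing coefficients, or
with point spectrum, are studied in \cite{PP23,PS14}. Wave operators for metrics that
are close in an integral sense are constructed in \cite{GT,HPW}.

We do not treat threshold energies. We also prove only that the two wave operators have
the same range, which is all that the unitarity of $S$ requires.\\

\noindent
{\bf Notations:}
Scalar products and dualities are antilinear in the first argument, Laplacians are
non-negative, and a dot denotes $\frac\dd{\dd\lambda}$. The letter $C$ stands for
constants that may change from line to line. $\HH^s$ is the Sobolev space of order $s$,
and $\mathcal K^s:=\HH^s(\R)\cap\LL^\infty(\R)$. We use two standard facts, valid for
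$s>0$ \cite[Sec.~2.8]{BCD11}: the product is continuous on $\mathcal K^s$, and
$1/f\in\HH^s_{\rm loc}$ if $f\in\HH^s_{\rm loc}$ is continuous and has no zero. The
same symbols are used for vector-valued and matrix-valued functions.

\section{Reference system}\label{SecRef}

Let $(\Sigma,h)$ be a compact Riemannian manifold without boundary, possibly
disconnected. Let $\{e_j\}_{j\in\N}$ be an orthonormal basis of $\LL^2(\Sigma)$ with
$\triangle_\Sigma e_j=\nu_je_j$ and $0=\nu_0\le\nu_1\le\dots$. The elements of
$\T:=\{\nu_j\}$ are the thresholds, and $k_j(\lambda):=\sqrt{\lambda-\nu_j}$. With
$P:=-i\partial_x$, the reference operator is $H_0:=P^2+\triangle_\Sigma$ in
$\HH_0:=\LL^2(\R\times\Sigma)$. We write $\HH_0^\pm$ for the spectral subspaces
$\{\pm P>0\}$.

The amplitude $F_0\varphi$ of $\varphi=\sum_j\varphi_j\otimes e_j\in\HH_0^\pm$ is
defined by $(F_0\varphi)_j(\lambda):=(2k_j)^{-1/2}\widehat\varphi_j(\pm k_j)$ for
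$\lambda>\nu_j$, and by $0$ otherwise. The map $F_0$ is unitary from $\HH_0^\pm$ onto
$\bigoplus_j\LL^2(\nu_j,\infty)$, and
\begin{equation}\label{free}
\e^{-itH_0}\varphi=\frac1{\sqrt{2\pi}}\sum_j\int\dd\lambda\,\e^{-it\lambda}
(2k_j)^{-1/2}(F_0\varphi)_j(\lambda)\,\e^{\pm ik_jx}e_j.
\end{equation}
For $\varphi\in\HH_0^\pm$ and $x_0\in\R$, non-stationary phase and density give
\begin{equation}\label{escape}
\lim_{t\to\pm\infty}\big\|1_{\{x<x_0\}}\e^{-itH_0}\varphi\big\|=0
=\lim_{t\to\mp\infty}\big\|1_{\{x>x_0\}}\e^{-itH_0}\varphi\big\|.
\end{equation}

For $s\ge1/2$, we set
$$
\K_s^\pm:=\big\{\varphi\in\HH_0^\pm\mid F_0\varphi\in\mathcal K^s
\hbox{ has compact support in }(0,\infty)\setminus\T\big\}.
$$
Let $\mathscr D_s$ be the set, used in \cite{RT}, of vectors $\varphi$ with
$(1+|x|)^s\varphi\in\HH_0$ and with compact spectral support in $\R\setminus\T$. Since
$\lambda\mapsto k_j(\lambda)$ is a diffeomorphism, one has
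$\K_s^\pm=\mathscr D_s\cap\HH_0^\pm$ for $s>1/2$.

For $\varphi\in\K_{1/2}^\pm$, Formula \eqref{free} and Plancherel's theorem in $t$ give
the free sojourn time
\begin{equation}\label{T0}
T_r^0(\varphi):=\int_\R\dd t\,\big\|1_{\{|x|\le r\}}\e^{-itH_0}\varphi\big\|^2
=r\sum_j\int\frac{\dd\lambda}{k_j}\,|(F_0\varphi)_j|^2.
\end{equation}
On the same sets, the duality between $\HH^{1/2}$ and $\HH^{-1/2}$ defines
$$
\mathfrak t(\varphi):=\big\langle F_0\varphi,i\tfrac\dd{\dd\lambda}F_0\varphi\big\rangle.
$$
This is the quadratic form of the time operator $T=\frac14(xP^{-1}+P^{-1}x)$ of
\cite{RT}.

\section{Manifold with asymptotically cylindrical ends}\label{SecMan}

Let $(M,g)$ be a smooth Riemannian manifold without boundary, with an open subset
$M_\infty$ identified with $(0,\infty)\times\Sigma$. We suppose that for each $r>0$ the
set $M_r:=M\setminus\big((r,\infty)\times\Sigma\big)$ is a compact manifold with
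boundary $\{r\}\times\Sigma$. Let $V\in\LL^\infty(M;\R)$, and put $g_0:=\dd x^2+h$ and
$Z_m:=(m,m+1)\times\Sigma$. Given a bounded sequence $w=(w_m)_{m\ge1}$ of non-negative
numbers, we say that $(g,V)$ is \emph{dominated by $w$} if
$$
|g-g_0|_{g_0}+|V|\le w_m\quad\hbox{on }Z_m\hbox{ for each }m\ge1.
$$

\begin{Assumption}\label{Ass}
The pair $(g,V)$ is dominated by a sequence $w$ satisfying \eqref{W}.
\end{Assumption}

This assumption is in force until the end of Section \ref{SecTime}. It makes $M$
complete, so $H:=\triangle_M+V$ is essentially self-adjoint on $C^\infty_{\rm c}(M)$ in
$\HH:=\LL^2(M)$ \cite{Cor72}, with form domain $\HH^1(M)$. Let $\rho$ be the density of
the volume of $g$ with respect to that of $g_0$, and let
$\mathsf j\in C^\infty(\R;[0,1])$ equal $0$ for $x\le1$ and $1$ for $x\ge2$. As in
\cite{RT}, the identification operator $J:\HH_0\to\HH$ is
$J\varphi:=\rho^{-1/2}\,\mathsf j\,\varphi$, extended by zero outside $M_\infty$.

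Since the derivatives of $g$ are not controlled, we work with the forms
$$
\p_{\mathcal O}(z)[\phi,u]:=\int_{\mathcal O}\dd{\rm vol}_g\,
\big\{\langle\dd\phi,\dd u\rangle_g+(V-z)\overline\phi u\big\},
\qquad\mathcal O\subset M,~z\in\C.
$$
A superscript $0$ refers to the case $(g,V)=(g_0,0)$. We write $\|u\|_m$ for the norm
of $\HH^1(Z_m)$ in the metric $g_0$. For bounded $z$, the difference
$B_m(z):=\p_{Z_m}(z)-\p^0_{Z_m}(z)$ is an operator from $\HH^1(Z_m)$ to
$\HH^1(Z_m)^*$ of norm at most $Cw_m$. A \emph{solution} at energy $z$ on
$\mathcal O=M$, or on $\mathcal O=M\setminus M_m$, is a function $u$ of class $\HH^1$
on the bounded parts of $\mathcal O$ such that $\p_{\mathcal O}(z)[\phi,u]=0$ for all
$\phi\in C^\infty_{\rm c}(\mathcal O)$.

Let $\gamma_m$ be the trace at $x=m$. Let
${\rm ext}_m:\HH^{1/2}(\Sigma)\to\HH^1(Z_m)$ be the translates of a fixed bounded
operator such that ${\rm ext}_mf$ has trace $f$ at $x=m$ and trace $0$ at $x=m+1$. We
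define the conormal derivative and the Cauchy data by
$$
\langle f,\gamma_m'u\rangle:=-\p_{Z_m}(z)[{\rm ext}_mf,u],\qquad
\Gamma_mu:=(\gamma_mu,\gamma_m'u)\in\Y:=\HH^{1/2}(\Sigma)\oplus\HH^{-1/2}(\Sigma).
$$
The operator $\Gamma_m:\HH^1(Z_m)\to\Y$ is affine in $z$ and satisfies
$\|\Gamma_m-\Gamma_m^0\|\le Cw_m$. For a free solution,
$\Gamma_m^0u=(u,\partial_xu)|_{x=m}$. By definition, a function $\psi\in\HH^1(M_m)$ and
a solution $u$ on $M\setminus M_m$ form together a solution on $M$ if and only if
\begin{equation}\label{glue}
\gamma_m\psi=\gamma_mu\quad\hbox{and}\quad
\p_{M_m}(z)[\phi,\psi]=\langle\gamma_m\phi,\gamma_m'u\rangle
\quad\hbox{for all }\phi\in\HH^1(M_m).
\end{equation}

On $\Y$ we introduce the bounded form
$\Omega\big((f_1,f_1'),(f_2,f_2')\big):=\langle f_1',f_2\rangle-\langle f_1,f_2'\rangle$.
If $u_1,u_2$ are solutions on $M$ at energies $\lambda\in\R$ and $z\in\C$, then
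\eqref{glue} gives Green's formula
\begin{equation}\label{Green}
(z-\lambda)\langle u_1,u_2\rangle_{\LL^2(M_m)}=\Omega(\Gamma_mu_1,\Gamma_mu_2).
\end{equation}
Similarly, if $u$ is a solution on $M\setminus M_R$ at a real energy and $m\ge R$, then
$$
\p_{Z_m}(\lambda)[u,u]=\langle\gamma_{m+1}u,\gamma_{m+1}'u\rangle
-\langle\gamma_mu,\gamma_m'u\rangle.
$$
This number is real, so the flux $\Omega(\Gamma_mu,\Gamma_mu)$ does not depend on $m$.

\section{Generalized eigenfunctions}\label{SecEig}

The construction is local in energy. Fix $\lambda_0\in(0,\infty)\setminus\T$, and let
$d$ be the number of indices $j$ with $\nu_j<\lambda_0$. The channels $j<d$ are called
open and the others closed. We write $\Pc$ for the projection onto the closed channels,
and $\G:=\Pc\HH^{1/2}(\Sigma)$.

Choose $\eta>0$ and an open disc $\DD$ centred at $\lambda_0$ such that, on its
closure, $\nu_{d-1}<\re z<\nu_d-9\eta^2$ and $|\im k_j(z)|\le\eta/2$ for $j<d$. Put
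$\Lambda(z):=(\triangle_\Sigma-z)^{1/2}\Pc$. On vectors $c=(c^+,c^-)\in\C^{2d}$ we
define
$$
\kappa:=\diag(k_0,\dots,k_{d-1},-k_0,\dots,-k_{d-1}),\qquad\sigma c:=(c^+,-c^-),
$$
and the free waves
$$
\Pi_m(z)c:=\sum_{j<d}(2k_j)^{-1/2}
\big(c_j^+\e^{ik_j(x-m)}+c_j^-\e^{-ik_j(x-m)}\big)e_j.
$$
Thus $\Pi_m\e^{im\kappa}=\Pi_0$. The map $\Theta(z):=\Gamma_m^0\Pi_m$ is independent of
$m$, and is an isomorphism from $\C^{2d}$ onto $(1-\Pc)\Y$.

We also need the regularised sequence
$$
\tw_m:=\e^{-\eta m/2}+\sum_{n\ge1}\e^{-\eta|m-n|/2}w_n.
$$
One has $w_m\le\tw_m$ and $\tw_{m+1}\le C\tw_m$. By Young's inequality and the bound
$m\le n(1+|m-n|)$, the sequence $\tw$ inherits from $w$ each of the properties
$\sum w_m<\infty$, $\sum m^{2s}w_m^2<\infty$ and $w_m=O(m^{-\mu})$. In particular,
\begin{equation}\label{eps}
\epsilon_m:=\sum_{n\ge m}\tw_n+\Big(\sum_{n\ge m}n\,\tw_n^2\Big)^{1/2}
\longrightarrow0\quad\hbox{as }m\to\infty.
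\end{equation}

\subsection{Solutions on the ends}

The first lemma reduces the equation on the ends to a recursion in $\C^{2d}$.

\begin{Lemma}\label{LemEnds}
For each large enough integer $R$, there are linear maps $U_m(z)$ on $\C^{2d}$,
$m\ge R$, and an injective linear map $U_\infty(z)$ on $\G$, whose values are solutions
on $M\setminus M_R$ at energy $z$, such that
\begin{enumerate}
\item[(a)] $\|U_mc\|_l\le C\e^{\eta|l-m|}|c|$ for $l\ge R$, and
$\|U_mc-\Pi_mc\|_m\le C\tw_m|c|$,
\item[(b)] $\Gamma_mU_m=\Theta+\Xi_m$, with $\Xi_m=\Pc\Xi_m$ and $\|\Xi_m\|\le C\tw_m$,
\item[(c)] $U_{m+1}=U_m(1+Q_m)\e^{-i\kappa}$, with matrices $Q_m$ satisfying
$|Q_m|\le C\tw_m\le1/2$,
\item[(d)] $\|U_\infty b\|_l\le C\e^{-2\eta(l-R)}\|b\|$ for $l\ge R$, and
$\|\Gamma_RU_\infty b-(b,-\Lambda b)\|_\Y\le C\tw_R\|b\|$.
\end{enumerate}
All these maps are holomorphic in $z\in\DD$, and $C$ is independent of $R,m,l,z$.
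\end{Lemma}

\begin{proof}
(i) We regard $f\in\HH^1(Z_n)^*$ as an element of $\HH^{-1}(\R\times\Sigma)$ supported
in $\overline{Z_n}$, and define two solutions $G_n^\pm f$ of $(H_0-z)u=f$. In an open
channel we convolve with $\mp1_{\{\pm x>0\}}k_j^{-1}\sin(k_jx)$. In the closed channels
we apply the Fourier multiplier $(\xi^2+\nu_j-z)^{-1}$, which is
$O\big((1+|\xi|^2+\nu_j)^{-1}\big)$ on the strip $|\im\xi|\le3\eta$. Conjugating the
latter with $\e^{\pm3\eta(x-n)}$, we get
\begin{equation}\label{Gbound}
\|G_n^\pm f\|_l\le C\big(\e^{-3\eta|l-n|}+1_{\{\pm(l-n)\ge0\}}\e^{\eta|l-n|/2}\big)\|f\|.
\end{equation}
Moreover, $(G_n^+-G_n^-)f=\Pi_nc$ for some $c$ with $|c|\le C\|f\|$.

(ii) For $R\le m\le\infty$, let $\mathcal V_m$ be the Banach space of functions on
$M\setminus M_R$, of class $\HH^1$ on bounded parts, with finite norm
$\sup_{l\ge R}\|u\|_l/\omega_l$. Here $\omega_l:=\e^{\eta|l-m|}$ if $m<\infty$, and
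$\omega_l:=\e^{-2\eta(l-R)}$ if $m=\infty$. Set
$$
K_mu:=\sum_{R\le n<m}G_n^-B_nu+\sum_{n\ge m}G_n^+B_nu.
$$
One always has $\omega_n\le\e^{2\eta|l-n|}\omega_l$. The second term of \eqref{Gbound}
contributes to $\|K_mu\|_l$ only if $n$ lies between $l$ and $m$, and then
$\omega_n\le\e^{-\eta|l-n|}\omega_l$. Therefore
\begin{equation}\label{Kbound}
\|K_mu\|_l\le C\,\tw_l\,\omega_l\,\|u\|_{\mathcal V_m}.
\end{equation}
For large $R$ all the $K_m$ have norm at most $1/2$, and we can define
$$
U_m':=(1+K_m)^{-1}\Pi_m,\qquad U_\infty b:=(1+K_\infty)^{-1}\e^{-(x-R)\Lambda}b.
$$
The map $b\mapsto\e^{-(x-R)\Lambda}b$ is bounded from $\G$ to $\mathcal V_\infty$,
because the eigenvalues of $\Lambda$ on $\G$ have real part larger than $3\eta$, and
real part and modulus comparable to $(1+\nu_j)^{1/2}$. The functions so obtained
satisfy $(H_0-z)u=-\sum_nB_nu$ on $M\setminus M_R$, so they are solutions. They are
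holomorphic in $z$ since the Neumann series converge uniformly. From \eqref{Kbound} and
$\|\Gamma_m-\Gamma_m^0\|\le Cw_m$ we obtain (d), the bounds (a) for $U_m'$, and
$\Gamma_mU_m'=\Theta+O(\tw_m)$.

(iii) The spaces $\mathcal V_m$ with $m<\infty$ coincide as sets, and
$K_m-K_{m+1}=(G_m^+-G_m^-)B_m$. Hence
$(1+K_m)U_{m+1}'=\Pi_m\big(\e^{-i\kappa}+O(w_m)\big)$, that is,
$U_{m+1}'=U_m'\big(\e^{-i\kappa}+O(w_m)\big)$. The matrix
$N_m:=\Theta^{-1}(1-\Pc)\Gamma_mU_m'$ equals $1+O(\tw_m)$. So $U_m:=U_m'N_m^{-1}$
satisfies (a), (b) and (c) if $R$ is large.
\end{proof}

\subsection{Solutions on the whole manifold}

In the next lemma, $\lambda_0$ is allowed to be an eigenvalue of $H$.

\begin{Lemma}\label{LemReg}
Let $R$ be large enough. After shrinking $\DD$, there is a bounded holomorphic family
of linear maps $(\psi,b,c)(z):\C^d\to\HH^1(M_R)\oplus\G\oplus\C^{2d}$ such that $c(z)$
is injective and
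$$
\Phi(z)\xi:=
\begin{cases}
\psi(z)\xi&\hbox{on }M_R\\
U_R(z)c(z)\xi+U_\infty(z)b(z)\xi&\hbox{on }M\setminus M_R
\end{cases}
$$
is a solution on $M$ for all $z\in\DD$ and $\xi\in\C^d$.
\end{Lemma}

\begin{proof}
(i) With $u:=U_Rc+U_\infty b$, the conditions \eqref{glue} read
$\mathcal A(z)(\psi,b,c)=0$, where
$$
\mathcal A(z)(\psi,b,c):=\big(\p_{M_R}(z)[\,\cdot\,,\psi]
-\langle\gamma_R\,\cdot\,,\gamma_R'u\rangle,\;\gamma_R\psi-\gamma_Ru\big)
\in\HH^1(M_R)^*\oplus\HH^{1/2}(\Sigma).
$$
Consider also
$$
\mathcal A_0(\psi,b):=\big(\langle\,\cdot\,,\psi\rangle_{\HH^1(M_R)}
+\langle\gamma_R\,\cdot\,,\Lambda(\lambda_0)b\rangle,\;\Pc\gamma_R\psi-b\big)
\in\HH^1(M_R)^*\oplus\G.
$$
Since $\Lambda(\lambda_0)\ge0$, the elimination of $b$ and the Lax-Milgram lemma show
that $\mathcal A_0$ is invertible. Its inverse is bounded uniformly in $R$, because the
traces $\gamma_R$ are. Now restrict $\mathcal A(\lambda_0)$ to $c=0$ and compose it
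with $1\oplus\Pc$. By Lemma \ref{LemEnds}(d) and Rellich's theorem, the result is the
sum of $\mathcal A_0$, an operator of norm $O(\tw_R)$ and a compact operator. So it is
Fredholm of index $0$ for large $R$, and $\mathcal A(\lambda_0)$ is Fredholm of index
$2d-d=d$.

(ii) By a Schur complement, for $z$ near $\lambda_0$ the space $\ker\mathcal A(z)$ is
the image, under a holomorphic injective map, of the kernel of a holomorphic matrix of
size $p\times(p+d)$ for some $p\ge0$. Linear algebra over the field of meromorphic
germs at $\lambda_0$ then gives a meromorphic family
$Y(z)=(\psi,b,c)(z):\C^d\to\ker\mathcal A(z)$, injective for $z\ne\lambda_0$.

If $\im z\ne0$ and $c(z)\xi=0$, the corresponding solution belongs to $\HH^1(M)$. It
vanishes since $H$ is self-adjoint, and so $\xi=0$. Thus some $d\times d$ minor of $c$
is not identically zero. Let $c_0$ be a $d\times d$ submatrix whose determinant has the
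lowest order at $\lambda_0$, and replace $Y$ by $Yc_0^{-1}$. By Cramer's rule the new
$c$ is holomorphic. It contains an identity block, so it is injective.

(iii) Suppose that $Y$ has a pole of order $N\ge1$ at $\lambda_0$. Choose $\xi$ such
that $(z-\lambda_0)^NY(z)\xi$ does not vanish at $\lambda_0$, and let $u_z$ be the
solution associated with this vector. Its $c$-component vanishes at $\lambda_0$. Hence
$u_{\lambda_0}\ne0$ and $\|u_{\lambda_0}\|_l=O(\e^{-2\eta l})$, while
$\|u_z\|_l=O(\e^{\eta l})$ uniformly in $z$. Letting $m\to\infty$ in \eqref{Green}, we
get $\int_M\overline{u_{\lambda_0}}\,u_z=0$ for $z\ne\lambda_0$. By dominated
convergence, the limit $z\to\lambda_0$ gives $u_{\lambda_0}=0$, a contradiction.
\end{proof}

\subsection{Asymptotic amplitudes}

From now on $R\ge2$ and $\DD$ are fixed. Let $\kappa_\alpha$ be the distinct functions
among the $\pm k_j$, $j<d$, and write $\kappa=\sum_\alpha\kappa_\alpha\pi_\alpha$ with
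orthogonal projections $\pi_\alpha$. The derivatives
$\dot\kappa_\alpha(\lambda_0)=1/(2\kappa_\alpha(\lambda_0))$ are pairwise distinct. For
$m\ge R$ we define, with indices increasing from left to right,
\begin{equation}\label{prod}
\X_m:=\prod_{n\ge m}\big(1+\e^{-in\kappa}Q_n\e^{in\kappa}\big),\qquad
\D_m:=\prod_{n\ge m}\Big(1+\sum_\alpha\pi_\alpha Q_n\pi_\alpha\Big),\qquad
\E_m:=\X_m-\D_m.
\end{equation}
The matrix $\X_m$ is continuous and invertible on $\DD\cap\R$, the matrix $\D_m$ is
holomorphic on $\DD$, and both are $1+O(\epsilon_m)$ uniformly on these sets. Lemma
\ref{LemProd} of the Appendix applies with $\zeta_n=C\tw_n$, and we let
$I\ni\lambda_0$ be the interval that it provides.

By Lemma \ref{LemEnds}(c), the solution $U_m\e^{im\kappa}\X_ma$ does not depend on $m$,
for any $a\in\C^{2d}$. So, if we set $A=(A^+,A^-):=\X_R^{-1}\e^{-iR\kappa}c$, then at
real energies
\begin{equation}\label{PhiA}
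\Phi\xi=U_m\e^{im\kappa}\X_mA\xi+U_\infty b\,\xi
\quad\hbox{on }M\setminus M_R,\hbox{ for each }m\ge R.
\end{equation}

\begin{Lemma}\label{LemFlux}
Uniformly on $\DD\cap\R$, one has
\begin{equation}\label{flux}
\X_m^*\sigma\X_m=\sigma+O(\tw_m^2).
\end{equation}
The matrices $A^\pm$ are invertible, and $\mathsf S:=A^+(A^-)^{-1}$ is unitary and
continuous. If $s\ge1/2$ and $\sum_mm^{2s}w_m^2<\infty$, then $(A^-)^{-1}$ and
$\mathsf S$ belong to $\HH^s_{\rm loc}(I)$.
\end{Lemma}

\begin{proof}
The form $\Omega$ does not couple open and closed channels, and
$\Omega(\Theta c,\Theta c)=-i\langle c,\sigma c\rangle$. By Lemma \ref{LemEnds}(b), the
flux of $U_m\e^{im\kappa}\X_ma$ is therefore
$-i\langle\X_ma,\sigma\X_ma\rangle+O(\tw_m^2)|a|^2$. It does not depend on $m$, so it
equals its limit $-i\langle a,\sigma a\rangle$. This proves \eqref{flux}.

The flux of $\Phi\xi$ is zero by \eqref{Green}. Letting $m\to\infty$ in \eqref{PhiA},
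we obtain $|A^+\xi|=|A^-\xi|$. Since $A$ is injective, $A^\pm$ are invertible and
$\mathsf S$ is unitary. The last claim follows from Lemma \ref{LemProd}(b), because
$C(I)\cap\HH^s_{\rm loc}(I)$ is stable under products and inverses.
\end{proof}

The amplitudes $\X_ma$ may converge to $a$ arbitrarily slowly. The next lemma shows
that the mean inverse velocity converges at the rate $o(1/m)$ nonetheless. Note that
$\sigma\dot\kappa=\sum_\alpha|2\kappa_\alpha|^{-1}\pi_\alpha$.

\begin{Lemma}[Convergence of the populations]\label{LemPop}
Let $a\in\mathcal K^{1/2}$ take values in $\C^{2d}$ and have compact support in $I$,
and set $a_m:=\X_ma$. Then $\|a_m-a\|_{\mathcal K^{1/2}}=O(\epsilon_m)$ and
$$
\int\dd\lambda\,\langle a_m,\sigma\dot\kappa\,a_m\rangle
=\int\dd\lambda\,\langle a,\sigma\dot\kappa\,a\rangle+O(\epsilon_m/m).
$$
\end{Lemma}

\begin{proof}
The first claim follows from $a_m-a=(\D_m-1)a+\E_ma$, Cauchy's estimates for $\D_m-1$
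and Lemma \ref{LemProd}(b) with $s=1/2$.

For the second, write $\X^{\alpha\beta}:=\pi_\alpha\X_m\pi_\beta$. Then
$|\X^{\alpha\beta}|\le|\E_m|$ for $\alpha\ne\beta$, and
$|\X^{\alpha\alpha}-\D_m\pi_\alpha|\le|\E_m|$. Since $\sigma\pi_\alpha=\pm\pi_\alpha$,
the diagonal blocks of \eqref{flux} give
$$
(\X^{\alpha\alpha})^*\X^{\alpha\alpha}=\pi_\alpha+O\big(|\E_m|^2+\tw_m^2\big).
$$
As $a$ is bounded, it follows that
$$
|\pi_\alpha a_m|^2-|\pi_\alpha a|^2
=2\re\sum_{\beta\ne\alpha}\big\langle\D_m\pi_\alpha a,\X^{\alpha\beta}a\big\rangle
+O\big(|\E_m|^2+\tw_m^2\big).
$$
We multiply by $|2\kappa_\alpha|^{-1}$ and integrate over $I$. The remainder
contributes $O(\epsilon_m^2/m)$ by Lemma \ref{LemProd}(a). In the main term, the
entries of $\X^{\alpha\beta}$ are integrated against products of
$|2\kappa_\alpha|^{-1}$, a component of $\overline{\D_ma}$ and a component of $a$.
These products are bounded in $\mathcal K^{1/2}$ uniformly in $m$. So the main term
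contributes $O(\epsilon_m/m)$ by Lemma \ref{LemProd}(c).
\end{proof}

\section{Scattering theory}\label{SecScat}

\subsection{Existence of the wave operators}

We first connect the stationary objects of Section \ref{SecEig} with the dynamics.

\begin{Proposition}[Wave operators and scattering matrix]\label{PropWave}
Under Assumption \ref{Ass}, the strong limits
$W_\pm:=\lim_{t\to\pm\infty}\e^{itH}J\e^{-itH_0}$ exist. They are partial isometries
with initial subspaces $\HH_0^\pm$ and with the same range, so that
$S:=W_+^*W_-:\HH_0^-\to\HH_0^+$ is unitary. If $\varphi\in\HH_0^-$ and $f:=F_0\varphi$
is bounded with compact support in $I$, then $F_0S\varphi=\mathsf Sf$ and, in
$\LL^2_{\rm loc}(M)$,
\begin{equation}\label{rep}
\e^{-itH}W_-\varphi=\frac1{\sqrt{2\pi}}\int\dd\lambda\,\e^{-it\lambda}u(\lambda),
\qquad u:=\Phi(A^-)^{-1}f.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\varphi$ and $f$ be as in the statement, and put $\xi:=(A^-)^{-1}f$ and
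$a:=A\xi=(\mathsf Sf,f)$. Let $\varphi_+\in\HH_0^+$ have amplitude $\mathsf Sf$, and
call $\psi_f(t)$ the right-hand side of the first equality in \eqref{rep}. We split
$u=u_0+u_1+u_2$, with
$$
u_0:=\rho^{-1/2}\,\mathsf j\,\Pi_0a,\qquad u_1:=\sum_{m\ge R}1_{Z_m}\Pi_0(\D_m-1)a.
$$
By \eqref{free}, the contribution of $u_0$ to $\psi_f(t)$ is
$J\e^{-itH_0}(\varphi+\varphi_+)$.

For $u_1$, we expand each entry of $\D_m-1$ in its Taylor series at $\lambda_0$. The
radius of $I$ is less than half that of $\DD$. So, by Cauchy's estimates and
\eqref{free}, the contribution of $u_1$ is a finite sum of series
$\sum_{N\ge0}d_N(x)\e^{-itH_0}\varphi_N$, where $d_N=0$ for $x<R$,
$|d_N|\le C\epsilon_m$ on $(m,m+1)$ and $\|\varphi_N\|\le C2^{-N}\|f\|_\infty$. Its
norm in $\HH$ is at most $C\|f\|_\infty$, and tends to $0$ as $|t|\to\infty$ by
\eqref{escape} and \eqref{eps}.

On $Z_m$ with $m\ge R$, Formula \eqref{PhiA} gives
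$$
u_2=(U_m-\Pi_m)\e^{im\kappa}\X_ma+\Pi_0\E_ma+(1-\rho^{-1/2})\Pi_0a+U_\infty b\,\xi.
$$
Hence, by Lemmas \ref{LemEnds} and \ref{LemProd}(a),
$$
\int\dd\lambda\,\|u_2\|_\HH^2
\le C\|f\|_\infty^2\Big(1+\sum_{m\ge R}\sum_{n\ge m}\tw_n^2\Big)\le C\|f\|_\infty^2.
$$
So $u_2\in\LL^1(I;\HH)$, and its contribution tends to $0$ as $|t|\to\infty$ by the
Riemann-Lebesgue lemma.

We have shown that $\|\psi_f(t)\|_\HH\le C\|f\|_\infty$ and that
\begin{equation}\label{asym}
\lim_{|t|\to\infty}\big\|\psi_f(t)-J\e^{-itH_0}(\varphi+\varphi_+)\big\|_\HH=0.
\end{equation}
Since $\psi_f(t)=\psi_{\e^{-it\lambda}f}(0)$, the bound implies that $\psi_f$ is of
class $C^1$ in $\HH$, with $i\partial_t\psi_f=\psi_{\lambda f}$. Also,
$(\triangle_M+V)\psi_f(t)=\psi_{\lambda f}(t)$ in the sense of distributions. As
$C^\infty_{\rm c}(M)$ is a core for $H$, the vector $\psi_f(t)$ is in the domain of
$H$, and $\psi_f(t)=\e^{-itH}\psi_f(0)$. Now \eqref{asym} and \eqref{escape} show that
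$W_-\varphi$ and $W_+\varphi_+$ exist and are both equal to $\psi_f(0)$.

As $\lambda_0$ and $f$ vary, the vectors $\varphi$ and $\varphi_+$ span dense subspaces
of $\HH_0^-$ and $\HH_0^+$. Finally, \eqref{escape} shows that $W_\pm$ vanishes on
$\HH_0^\mp$ and is isometric on $\HH_0^\pm$. All the claims follow.
\end{proof}

\subsection{Mapping properties of the scattering operator}

By Proposition \ref{PropWave}, the scattering matrix $S(\lambda)$ coincides on $I$ with
$\mathsf S(\lambda)$.

\begin{Proposition}[Sobolev regularity of the $S$-matrix]\label{PropMap}
Let Assumption \ref{Ass} hold, and let $s\ge1/2$ satisfy $\sum_mm^{2s}w_m^2<\infty$.
Then $S(\,\cdot\,)$ is continuous and of class $\HH^s_{\rm loc}$ on
$(0,\infty)\setminus\T$, and $S\K_s^-=\K_s^+$. In particular, this holds for $s=1/2$.
If $w_m=O(m^{-\mu})$ with $\mu>1$, then
$$
S\big(\mathscr D_s\cap\HH_0^-\big)=\mathscr D_s\cap\HH_0^+
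\quad\hbox{for each }s\in(1/2,\mu-1/2).
$$
\end{Proposition}

\begin{proof}
The regularity is given by Lemma \ref{LemFlux}, since $\lambda_0$ is arbitrary. The
mapping properties follow by applying the algebra property of $\mathcal K^s$ to
$S(\,\cdot\,)$ and to $S(\,\cdot\,)^*$, after a smooth cutoff.
\end{proof}

\begin{Remark}
It is conjectured in \cite[Rem.~5.13]{RT} that for $\mu>3$ there is $s>2$ with
$\mathcal E\subset\mathscr D_s$ and $S\mathcal E\subset\mathscr D_s$. Here $\mathcal E$
is a set of incoming states with smooth amplitudes, contained in every $\K_s^-$.
Proposition \ref{PropMap} proves this as soon as $\mu>5/2$.
\end{Remark}

\subsection{Time delay}\label{SecTime}

For $\varphi\in\K_{1/2}^-$ and $r\ge2$, the full sojourn time and the symmetrized time
delay are
$$
T_r(\varphi):=\int_\R\dd t\,\big\|1_{M_r}\e^{-itH}W_-\varphi\big\|^2,\qquad
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big\{T_r^0(\varphi)+T_r^0(S\varphi)\big\}.
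$$
These are the quantities of \cite[Sec.~5.5]{RT}, because
$J1_{\{|x|\le r\}}J^*+(1-JJ^*)=1_{M_r}$ for $r\ge2$.

\begin{Theorem}[Existence of time delay]\label{ThmMain}
Let Assumption \ref{Ass} hold and let $\varphi\in\K_{1/2}^-$. Then
$S\varphi\in\K_{1/2}^+$, the sojourn times are finite, and
\begin{equation}\label{EW}
\lim_{r\to\infty}\tau_r(\varphi)=\mathfrak t(\varphi)-\mathfrak t(S\varphi).
\end{equation}
\end{Theorem}

\begin{proof}
(i) The inclusion $S\varphi\in\K_{1/2}^+$ is part of Proposition \ref{PropMap}. Cover
the support of $f:=F_0\varphi$ by finitely many intervals $I_l$ of the type constructed
in Section \ref{SecEig}, and choose real functions $\chi_l\in C^\infty_{\rm c}(I_l)$
with $\sum_l\chi_l^2=1$ near that support. Apply \eqref{rep} to each
$\chi_l^2(H_0)\varphi$ and sum over $l$. This represents $\e^{-itH}W_-\varphi$ as the
Fourier transform of a function $u(\lambda)$, and Plancherel's theorem gives
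\begin{equation}\label{Tr}
T_r(\varphi)=\int\dd\lambda\,\|u(\lambda)\|^2_{\LL^2(M_r)}<\infty.
\end{equation}
Replacing $\varphi$ by $\chi_l(H_0)\varphi$ multiplies $u$ by $\chi_l$. Together with
\eqref{T0}, this shows that
$\tau_r(\varphi)=\sum_l\tau_r\big(\chi_l(H_0)\varphi\big)$. The form $\mathfrak t$
splits in the same way, because $\sum_l\chi_l\dot\chi_l=0$ near the support of $f$.

So we may suppose that $f$ has compact support in a single interval $I$. Then
$u=\Phi\xi$ with $\xi:=(A^-)^{-1}f\in\mathcal K^{1/2}$. We put
$$
a:=(\mathsf Sf,f)\in\mathcal K^{1/2},\qquad a_m:=\X_ma,\qquad c_m:=\e^{im\kappa}a_m.
$$

(ii) The quadratic form $\mathfrak q[y]:=\int\dd\lambda\,\Omega(y,\dot y)$ is bounded
on $\HH^{1/2}(\R;\Y)$. We claim that
\begin{equation}\label{Smith}
\int\dd\lambda\,\|\Phi\xi\|^2_{\LL^2(M_m)}=\mathfrak q[\Gamma_m\Phi\xi],\qquad m\ge R.
\end{equation}
If $\xi$ is smooth, take $u_1=\Phi(\lambda)\xi(\lambda)$ and $u_2=\Phi(z)\xi(z)$ in
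\eqref{Green} with $z$ real, differentiate at $z=\lambda$, and integrate. The general
case follows by mollification, since $\Gamma_m\Phi$ is holomorphic.

By \eqref{PhiA} and Lemma \ref{LemEnds}(b),
$$
\Gamma_m\Phi\xi=\Theta c_m+\Xi_mc_m+\Gamma_mU_\infty b\,\xi.
$$
After a fixed smooth cutoff in $I$, the multiplication by $\e^{im\kappa}$ has norm
$O(1)$ in $\LL^2$ and $O(m)$ in $\HH^1$. So $\|c_m\|_{\HH^{1/2}}=O(m^{1/2})$, by
interpolation and Lemma \ref{LemPop}. By Cauchy's estimates, the three terms above have
norms $O(m^{1/2})$, $O(m^{1/2}\tw_m)$ and $O(\e^{-2\eta m})$ in $\HH^{1/2}(\R;\Y)$. The
first two are not coupled by $\Omega$. Hence
\begin{equation}\label{open}
T_m(\varphi)=\mathfrak q[\Theta c_m]+O\big(m\,\tw_m^2+m^{1/2}\e^{-2\eta m}\big)
=\mathfrak q[\Theta c_m]+O(\epsilon_m).
\end{equation}

(iii) The component of $\Theta c$ along $e_j$ is
$\big((2k_j)^{-1/2}(c_j^++c_j^-),\frac i2(2k_j)^{1/2}(c_j^+-c_j^-)\big)$, and
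$\dot k_j=1/(2k_j)$. For smooth $c$, this gives
$$
\Omega\big(\Theta c,\tfrac\dd{\dd\lambda}(\Theta c)\big)
=-i\langle c,\sigma\dot c\rangle
+\sum_{j<d}\frac1{2k_j^2}\im\big(\overline{c_j^-}\,c_j^+\big).
$$
By density, and with the first integral understood as a duality,
$$
\mathfrak q[\Theta c_m]=-i\int\dd\lambda\,\langle a_m,\sigma\dot a_m\rangle
+m\int\dd\lambda\,\langle a_m,\sigma\dot\kappa\,a_m\rangle
+\sum_{j<d}\int\frac{\dd\lambda}{2k_j^2}
\im\big(\e^{2ik_jm}\,\overline{a_{m,j}^-}\,a_{m,j}^+\big).
$$
By Lemma \ref{LemPop}, replacing $a_m$ by $a$ changes each of the three terms by
$O(\epsilon_m)$. The first term then becomes
$\mathfrak t(\varphi)-\mathfrak t(S\varphi)$. So, setting
$$
\osc(r):=\sum_{j<d}\int\frac{\dd\lambda}{2k_j^2}
\im\big(\e^{2ik_jr}\,\overline{a_j^-}\,a_j^+\big),
$$
we deduce from \eqref{open} that
$$
T_m(\varphi)=\mathfrak t(\varphi)-\mathfrak t(S\varphi)
+m\int\dd\lambda\,\langle a,\sigma\dot\kappa\,a\rangle+\osc(m)+O(\epsilon_m).
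$$

(iv) Let $m\le r<m+1$. By \eqref{PhiA} and Lemma \ref{LemEnds}, one has
$\|u-\Pi_0a\|_m=O(\epsilon_m)$ uniformly in $\lambda$, and $\rho=1+O(\epsilon_m)$ on
$Z_m$. Integrating $|\Pi_0a|^2$ over $(m,r)\times\Sigma$, we get from \eqref{Tr}
$$
T_r(\varphi)-T_m(\varphi)
=(r-m)\int\dd\lambda\,\langle a,\sigma\dot\kappa\,a\rangle+\osc(r)-\osc(m)+O(\epsilon_m).
$$
On the other hand, \eqref{T0} gives
$\frac12\{T_r^0(\varphi)+T_r^0(S\varphi)\}
=r\int\dd\lambda\,\langle a,\sigma\dot\kappa\,a\rangle$.
Therefore
\begin{equation}\label{final}
\tau_r(\varphi)=\mathfrak t(\varphi)-\mathfrak t(S\varphi)+\osc(r)
+O\big(\epsilon_{\lfloor r\rfloor}\big).
\end{equation}
The Riemann-Lebesgue lemma in the variables $k_j$ shows that $\osc(r)\to0$, and
\eqref{EW} follows from \eqref{eps}.
\end{proof}

\begin{Corollary}[Power decay]
Suppose that $|g-g_0|_{g_0}+|V|=O(x^{-\mu})$ as $x\to\infty$, with $\mu>1$. Then
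\eqref{EW} holds for each $\varphi\in\K_{1/2}^-$. Furthermore,
\begin{enumerate}
\item[(a)] if $\varphi\in\K_s^-$ with $s:=\max\{1/2,\mu-1\}$, then
$\tau_r(\varphi)=\mathfrak t(\varphi)-\mathfrak t(S\varphi)+O(r^{1-\mu})$,
\item[(b)] if $\mu>3/2$ and $\varphi\in\K_{1/2}^-$, then the limit is the absolutely
convergent integral
$$
\int\dd\lambda\,\Big\langle(F_0\varphi)(\lambda),
-iS(\lambda)^*\frac{\dd S(\lambda)}{\dd\lambda}(F_0\varphi)(\lambda)\Big\rangle.
$$
\end{enumerate}
\end{Corollary}

\begin{proof}
Assumption \ref{Ass} holds with $w_m=Cm^{-\mu}$, and $\epsilon_m=O(m^{1-\mu})$.

(a) Since $s<\mu-1/2$, the function $a$ of the previous proof belongs to
$\mathcal K^s$. So $\osc(r)$ is the imaginary part of a sum of Fourier transforms of
compactly supported functions of class $\HH^s$. It is therefore $O(r^{-s})$, and
\eqref{final} gives the claim.

(b) Here $S(\,\cdot\,)\in\HH^1_{\rm loc}$. For smooth $F_0\varphi$, the formula follows
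from the Leibniz rule and the unitarity of $S(\lambda)$. It extends by mollification,
because $\HH^{1/2}(\R)\subset\LL^4(\R)$ and because functions in $\HH^1(\R)$ are
multipliers of $\HH^{1/2}(\R)$.
\end{proof}

\subsection{Optimality of the decay condition}

We now drop Assumption \ref{Ass}. Let $M=\R\times\Sigma_1$ with the product metric,
where $\Sigma_1$ is compact and connected, and let $y$ be the coordinate on $\R$. There
are two ends, with $x=|y|$ and $\Sigma=\Sigma_1\sqcup\Sigma_1$. Fix a non-zero function
$v\in C^\infty_{\rm c}\big((\frac12,1);[0,1]\big)$, and consider the smooth potentials
\begin{equation}\label{V}
V(y)=\sum_{m\ge1}\beta_m\,v(y-m),\qquad\beta_m\in[-w_m,w_m].
\end{equation}
They are dominated by $w$.

We recall the scattering theory on the line for $V\in\LL^1(\R)$ \cite[Ch.~5]{Yaf10},
which applies in each transverse mode. For $k>0$, let $u_{\rm L}$ and $u_{\rm R}$ be
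the solutions of $-u''+Vu=k^2u$ such that $u_{\rm L}\sim\e^{iky}$ as $y\to+\infty$ and
$u_{\rm R}=\e^{-iky}$ for $y\le0$. Write $u_{\rm L}=a^+\e^{iky}+a^-\e^{-iky}$ and
$u_{\rm L}'=ik(a^+\e^{iky}-a^-\e^{-iky})$. Then
\begin{equation}\label{ODE}
\partial_y\begin{pmatrix}a^+\\a^-\end{pmatrix}
=\frac V{2ik}\begin{pmatrix}1&\e^{-2iky}\\-\e^{2iky}&-1\end{pmatrix}
\begin{pmatrix}a^+\\a^-\end{pmatrix},\qquad
\begin{pmatrix}a^+\\a^-\end{pmatrix}(+\infty)=\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
and $|a^+|^2-|a^-|^2=1$. The transmission and reflection coefficients
$\mathsf t:=1/a^+(0)$ and $\mathsf r:=\mathsf t\,a^-(0)$ satisfy
$|\mathsf t|^2+|\mathsf r|^2=1$. The wave operators exist and are complete, and $S$
commutes with $|P|$. If $\varphi\in\HH_0^-$ comes in through the left (resp.\ right)
end, then $\e^{-itH}W_-\varphi$ is given by \eqref{free} with $\e^{-ik_jx}$ replaced by
$\mathsf t\,u_{\rm L}$ (resp.\ $\mathsf t\,u_{\rm R}$) at $k=k_j$, the index $j$ now
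labelling the modes of $\Sigma_1$.

\begin{Theorem}[Necessity of the decay condition]\label{ThmSharp}
Let $w$ be a bounded sequence of non-negative numbers.
\begin{enumerate}
\item[(a)] If $\sum_mw_m<\infty$ and $\sum_mm\,w_m^2=\infty$, there is a potential
\eqref{V} such that $\lim_{r\to\infty}\tau_r(\varphi)=+\infty$ for every non-zero
$\varphi\in\K_{1/2}^-$ coming in through the left end.
\item[(b)] If $\sum_mw_m=\infty$, there is a potential \eqref{V} for which $W_-$ does
not exist.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By \eqref{ODE}, the functions $a^\pm$ have bounded variation in $y$, locally
uniformly in $k>0$. An integration by parts then shows that
$\int_{-r}^r\dd y\,\e^{2iky}a^+\overline{a^-}$ is bounded in $r$. Using
$|a^+|^2=1+|a^-|^2$, we get
$$
\int_{-r}^r\dd y\,|\mathsf t\,u_{\rm L}|^2
=r(1+|\mathsf r|^2)+|\mathsf t|^2\int_0^r\dd y\,\big(1+2|a^-|^2\big)+O(1)
=2r+2|\mathsf t|^2\int_0^r\dd y\,|a^-|^2+O(1).
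$$
Since $T_r^0(S\varphi)=T_r^0(\varphi)$, Plancherel's theorem and \eqref{T0} give
$$
\tau_r(\varphi)=\sum_j\int\frac{\dd\lambda}{k_j}\,|(F_0\varphi)_j|^2\,|\mathsf t(k_j)|^2
\int_0^r\dd y\,|a^-(y,k_j)|^2+O(1).
$$
The function $\varrho:=a^-/a^+$ is constant on each interval $[m,m+\frac12]$, and
$|\varrho|\le\min\{1,|a^-|\}$. By monotone convergence, it suffices to find $V$ such
that
\begin{equation}\label{div}
\sum_{m\ge1}|\varrho(m,k)|^2=\infty\quad\hbox{for almost every }k>0.
\end{equation}

Take $\beta_m=\pm w_m$ with independent fair signs. We write $\|\cdot\|_{\mathbb P}$
for the $\LL^2$-norm over the signs, and $\delta_m^2:=\sum_{n\ge m}w_n^2$, so that
$\sum_m\delta_m^2=\infty$. Fix $k$ such that $\int\dd y\,v(y)\e^{2iky}\ne0$; this
excludes only a discrete set. By \eqref{ODE},
$$
\varrho(y)=\varrho_1(y)+\frac1{2ik}\int_y^\infty\dd y'\,V\,
\big(2\varrho+\varrho^2\e^{-2iky'}\big),\qquad
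\varrho_1(y):=\frac1{2ik}\int_y^\infty\dd y'\,V\e^{2iky'}.
$$
By orthogonality, $\|\varrho_1(y)\|_{\mathbb P}\le\delta_m/(2k)$ for $y\ge m$, and
$\|\varrho_1(m)\|_{\mathbb P}=c\,\delta_m$ with $c=c(k)>0$. Put
$N_m:=\sup_{y\ge m}\|\varrho(y)\|_{\mathbb P}\le1$. Since $|V|$ is not random,
$$
\sup_{y\ge m}\|\varrho(y)-\varrho_1(y)\|_{\mathbb P}\le\frac3{2k}\,N_m\sum_{n\ge m}w_n.
$$
Hence $N_m=O(\delta_m)$, and then
$\|\varrho(m)-\varrho_1(m)\|_{\mathbb P}=o(\delta_m)$.

The fourth moment of $|\varrho_1(m)|$ is at most $3(c\,\delta_m)^4$. So the
Paley-Zygmund inequality gives
$\mathbb P\big(|\varrho_1(m)|\ge c\,\delta_m/2\big)\ge3/16$. By Chebyshev's inequality,
there is $m_0$ such that $\mathbb P\big(|\varrho(m)|\ge c\,\delta_m/4\big)\ge1/8$ for
$m\ge m_0$.

Now $\varrho(m)$ depends only on the signs of index at least $m$. By Kolmogorov's
zero-one law, the series $\sum_m|\varrho(m)|^2$ converges with probability $0$ or $1$.
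In the second case, it would be bounded by some $N<\infty$ on an event of probability
at least $15/16$. Integrating over that event would give
$N\ge\frac1{16}\sum_{m\ge m_0}(c\,\delta_m/4)^2=\infty$. So the series diverges almost
surely. By Fubini's theorem, \eqref{div} holds for almost every choice of signs.

(b) Let $I$ be the interval of Lemma \ref{LemProd} for
$\kappa=\diag(\sqrt z,-\sqrt z)$ and $\DD=\{|z-1|<1/2\}$. Fix a non-zero vector
$\varphi\in\HH_0^-$ coming in through the right end in the lowest transverse mode, with
amplitude in $C^\infty_{\rm c}(I)$. Put
$c:=\frac12\big\|(\e^{-i/(2|P|)}-1)\varphi\big\|>0$. We indicate the dependence on the
potential by an argument.

Let $V$ be a finite sum of the form \eqref{V}, supported in $(0,p)$ with $p$ a positive
integer. For each integer $l\ge1$ one has $\sum_m\min\{w_m,1/l\}=\infty$. So there is a
finite sum $Y_l=\sum_{m\ge p+l}\beta_m\,v(\,\cdot-m)$ with
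$0\le\beta_m\le\min\{w_m,1/l\}$ and $\int Y_l=1$. For the potential $Y_l$, the
propagator of \eqref{ODE} from $m+1$ to $m$ is $1+\e^{-im\kappa}Q_m\e^{im\kappa}$. Here
$Q_m=O(\beta_m)$ is holomorphic in $z=k^2\in\DD$, with diagonal part
$\frac{i\beta_m}{2k}(\int v)\,\sigma+O(\beta_m^2)$. Since $\sum\beta_m$ is fixed and
$\sum\beta_m^2=O(1/l)$, Lemma \ref{LemProd}(a) shows that the product of these
propagators tends to $\e^{i\sigma/(2k)}$ in $\LL^2(I)$ as $l\to\infty$. As
$|\mathsf t|\le1$, it follows that $\mathsf t(V+Y_l)\to\e^{-i/(2k)}\,\mathsf t(V)$ in
$\LL^2(I)$.

Moreover, $u_{\rm R}(V+Y_l)=u_{\rm R}(V)$ for $y\le p+l$. Thus $W_-(V+Y_l)\varphi$
converges to $W_-(V)\e^{-i/(2|P|)}\varphi$ in $\LL^2_{\rm loc}(M)$, and hence weakly.
Since $W_-(V)$ is isometric on $\HH_0^-$, we obtain
\begin{equation}\label{jump}
\big\|W_-(V+Y_l)\varphi-W_-(V)\varphi\big\|\ge c\quad\hbox{for all large }l.
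\end{equation}

We now iterate, starting from $V_1:=0$ and $t_0:=0$. Given $V_n$, choose
$t_n\le t_{n-1}-1$ such that
$$
\big\|\e^{it_nH(V_n)}J\e^{-it_nH_0}\varphi-W_-(V_n)\varphi\big\|\le2^{-n}.
$$
Then set $V_{n+1}:=V_n+Y_l$, with $l\ge2^n|t_n|$ so large that \eqref{jump} holds for
$V_n$. The limit $V:=\lim_nV_n$ is of the form \eqref{V}, and
$\|\e^{it_nH(V)}-\e^{it_nH(V_n)}\|\le|t_n|\,\|V-V_n\|_\infty\le2^{1-n}$. So the
distance from $\e^{it_nH(V)}J\e^{-it_nH_0}\varphi$ to $W_-(V_n)\varphi$ tends to $0$.
By \eqref{jump} the latter sequence is not Cauchy, and $W_-(V)$ does not exist.
\end{proof}

\begin{Remark}
Point (b) with $w_m=1/m$ shows that the condition $\mu>1$ cannot be relaxed. Point (a)
applies for instance if $w_m=m^{-1/2}$ when $m$ is a power of $2$ and $w_m=0$
otherwise. So the time delay can be infinite for a smooth integrable potential,
although the wave operators exist and are complete.
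\end{Remark}

\section{Appendix}

This section contains the estimates on the products \eqref{prod}. It is independent of
the rest of the paper.

Let $\DD$ be an open disc centred at $\lambda_0\in\R$, and let
$\kappa=\sum_\alpha\kappa_\alpha\pi_\alpha$, where the $\pi_\alpha$ are orthogonal
projections with sum $1$ in a finite-dimensional space. We suppose that the functions
$\kappa_\alpha$ are holomorphic on $\DD$ and real on $\DD\cap\R$, and that the numbers
$\dot\kappa_\alpha(\lambda_0)$ are pairwise distinct.

\begin{Lemma}[Oscillating products]\label{LemProd}
There is an open interval $I$ centred at $\lambda_0$, depending only on $\kappa$ and
$\DD$ and of radius less than half that of $\DD$, with the following property. Let
$m\ge1$, and let $Q_n$, $n\ge m$, be holomorphic matrices on $\DD$ with
$|Q_n|\le\zeta_n$ and $\sum_n\zeta_n\le B$. Define $\X_m,\D_m,\E_m$ by \eqref{prod},
put $\varsigma:=\big(\sum_{n\ge m}n\,\zeta_n^2\big)^{1/2}$, and let
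$\chi\in C^\infty_{\rm c}(I)$. Then
\begin{enumerate}
\item[(a)] $\|\E_m\|^2_{\LL^2(I)}\le C\sum_{n\ge m}\zeta_n^2$,
\item[(b)] $\|\chi\E_m\|^2_{\HH^s}\le C\sum_{n\ge m}n^{2s}\zeta_n^2$ for each $s>0$,
\item[(c)] for $\alpha\ne\beta$ and scalar $f\in\mathcal K^{1/2}$, one has
$\big|\int\dd\lambda\,\chi f\,\pi_\alpha\X_m\pi_\beta\big|
\le Cm^{-1}(\varsigma+\varsigma^2)\|f\|_{\mathcal K^{1/2}}$.
\end{enumerate}
The constants depend only on $\kappa,\DD,B,\chi$ and $s$.
\end{Lemma}

\begin{proof}
Choose $\ell>0$, at most a quarter of the radius of $\DD$, and $c_0>0$, such that each
difference $\theta=\kappa_\beta-\kappa_\alpha$ with $\alpha\ne\beta$ satisfies
$|\re\dot\theta|\ge c_0$ on the square $|\re z-\lambda_0|\le\ell$, $|\im z|\le\ell$.
Put $I:=(\lambda_0-\ell/2,\lambda_0+\ell/2)$. For $|y|\le\ell$, let $\|F\|_{(y)}$ be
the norm of $F(\,\cdot+iy)$ in $\LL^2(\lambda_0-\ell,\lambda_0+\ell)$. Note that
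$|\e^{\pm i\kappa(\lambda+iy)}|\le\e^{C|y|}$ on the square.

(i) For $\theta$ as above and matrices $Y_n$ holomorphic on $\DD$, we claim that
\begin{equation}\label{Pars}
\Big\|\sum_{n=0}^N\e^{in\theta}Y_n\Big\|_{(y)}
\le C\e^{CN|y|}\Big(\sum_n\sup_\DD|Y_n|^2\Big)^{1/2}.
\end{equation}
Suppose first that the $Y_n$ are constant, and let
$F(\vartheta):=\sum_n\e^{in\vartheta}Y_n$. A change of variable and Parseval's identity
give $\|F^{(l)}\circ\theta\|_{(0)}\le CN^l(\sum_n|Y_n|^2)^{1/2}$, with $C$ independent
of $l$. We expand $F\big(\theta(\lambda+iy)\big)$ in its Taylor series at
$\theta(\lambda)$ and use $|\theta(\lambda+iy)-\theta(\lambda)|\le C|y|$. This gives
\eqref{Pars}. In general, we expand $Y_n$ in powers of $z-\lambda_0$ and apply the
constant case to each coefficient. By Cauchy's estimates, the resulting series
converges geometrically on the square.

(ii) Write $\widetilde Q_n:=\e^{-in\kappa}Q_n\e^{in\kappa}$ and
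$Q_n^{\rm d}:=\sum_\alpha\pi_\alpha Q_n\pi_\alpha$. For $m\le p\le q<\infty$, define
$\X_{p,q},\D_{p,q},\E_{p,q}$ as in \eqref{prod}, with the products restricted to
$p\le n<q$. We claim that
\begin{equation}\label{star}
\big\|\e^{ip\kappa}\E_{p,q}\e^{-ip\kappa}\big\|_{(y)}
\le C\e^{C_1(q-p)|y|}\Big(\sum_{p\le n<q}\zeta_n^2\Big)^{1/2}
\end{equation}
for some $C_1>0$. Set
$L_n:=\sum_{n\le l<q}(\widetilde Q_l-Q_l^{\rm d})\D_{l+1,q}$. Telescoping the products
$\X_{p,n}\D_{n,q}$ and then summing by parts, we find
$$
\E_{p,q}=\sum_{p\le n<q}\X_{p,n}(L_n-L_{n+1})
=L_p+\sum_{p\le n<q}\X_{p,n}\widetilde Q_nL_{n+1}.
$$
We conjugate each factor by $\e^{ip\kappa}$. Then $\widetilde Q_n$ has norm at most
$\zeta_n\e^{C(q-p)|y|}$. The factor $\X_{p,n}$ becomes
$$
(1+Q_p)\e^{-i\kappa}\cdots(1+Q_{n-1})\e^{-i\kappa}\,\e^{i(n-p)\kappa},
$$
which has norm at most $\e^{B+C(q-p)|y|}$. The diagonal blocks of $L_n$ vanish, and its
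other blocks become
$\sum_l\e^{i(l-p)(\kappa_\beta-\kappa_\alpha)}\pi_\alpha Q_l\pi_\beta\D_{l+1,q}$, to
which \eqref{Pars} applies. Summing over $n$ gives \eqref{star}. Taking $y=0$, $p=m$
and $q\to\infty$, we obtain (a).

(iii) Let $\varepsilon:=\min\{1,c_0/(2C_1)\}$, $p_0:=m$ and
$p_{j+1}:=p_j+\lceil\varepsilon p_j\rceil$, so that
$(1+\varepsilon)p_j\le p_{j+1}\le2p_j$. Put
$\delta_j^2:=\sum_{p_j\le n<p_{j+1}}\zeta_n^2$. Telescoping the products
$\X_{m,p_j}\D_{p_j}$ gives, uniformly on $I$,
\begin{equation}\label{blocks}
\E_m=\sum_{j\ge0}F_j,\qquad F_j:=\X_{m,p_j}\E_{p_j,p_{j+1}}\D_{p_{j+1}}.
\end{equation}
For $|y|\le\ell/p_j$, the matrices $\e^{\pm in\kappa}$ with $0\le n\le p_j$ are
uniformly bounded, and hence so is $\X_{m,p_j}$. Thus $\|F_j\|_{(y)}\le C\delta_j$ for
these $y$, by \eqref{star}. Cauchy's formula on circles of radius $\ell/(2p_j)$ and
interpolation give $\|\chi F_j\|_{\HH^t}\le C_t\,p_j^t\delta_j$ for each $t\ge0$. So,
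for $j\le l$,
$$
\big|\langle\chi F_j,\chi F_l\rangle_{\HH^s}\big|
\le\|\chi F_j\|_{\HH^{2s}}\|\chi F_l\|_{\LL^2}
\le C(1+\varepsilon)^{-s(l-j)}\,(p_j^s\delta_j)(p_l^s\delta_l).
$$
Summing over $j$ and $l$, we get
$\|\chi\E_m\|_{\HH^s}^2\le C\sum_jp_j^{2s}\delta_j^2$, which proves (b).

(iv) Let $\alpha\ne\beta$, so that $\pi_\alpha\X_m\pi_\beta=\pi_\alpha\E_m\pi_\beta$.
In \eqref{blocks} we insert $\X_{m,p_j}=\D_{m,p_j}+\E_{m,p_j}$. Since
$\delta_j\le\varsigma p_j^{-1/2}$, Estimate \eqref{star} and the Cauchy-Schwarz
inequality give
$$
\sum_j\big\|\E_{m,p_j}\E_{p_j,p_{j+1}}\D_{p_{j+1}}\big\|_{\LL^1(I)}
\le C\varsigma^2m^{-1/2}\sum_jp_j^{-1/2}\le C\varsigma^2/m.
$$
These terms contribute at most $C\varsigma^2m^{-1}\|f\|_\infty$ to the integral in (c).

It remains to treat
$h_j:=\pi_\alpha\D_{m,p_j}\E_{p_j,p_{j+1}}\D_{p_{j+1}}\pi_\beta$. With
$\theta=\kappa_\beta-\kappa_\alpha$, one has
$$
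h_j=\e^{ip_j\theta}\,\D_{m,p_j}\pi_\alpha
\big(\e^{ip_j\kappa}\E_{p_j,p_{j+1}}\e^{-ip_j\kappa}\big)\pi_\beta\D_{p_{j+1}}.
$$
Suppose that $\dot\theta(\lambda_0)>0$; otherwise we use the lower half of the square.
Then $\im\theta(\lambda+iy)\ge c_0y$ for $0\le y\le\ell$. By \eqref{star} and the
choice of $\varepsilon$, we get $\|h_j\|_{(y)}\le C\e^{-c_0p_jy/2}\delta_j$. The
identity
$$
h_j(\lambda)=h_j(\lambda+i\ell)-i\frac\dd{\dd\lambda}\int_0^\ell\dd y\,h_j(\lambda+iy)
$$
then shows that $\|\chi h_j\|_{\HH^{-1}}\le C\delta_j/p_j$. Interpolating with
$\|\chi h_j\|_{\LL^2}\le C\delta_j$, we obtain
$$
\sum_j\|\chi h_j\|_{\HH^{-1/2}}\le C\sum_j\delta_j\,p_j^{-1/2}\le C\varsigma/m.
$$
So these terms contribute at most $C\varsigma m^{-1}\|f\|_{\HH^{1/2}}$, and (c) is
proved.
\end{proof}

\end{document}
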